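# The equations of the vector $k$-constrained KP hierarchy on Sato's Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one bilinear identity, involving $\tau$ alone, singles out the $n$-vector $k$-constrained KP hierarchy among all formal KP $\tau$-functions. Its coefficients and the Plücker relations generate the full ideal of the constrained $\tau$-functions. This ideal is prime, and we compute its Hilbert series. For polynomial and soliton $\tau$-functions the identity can be replaced by a single Hirota equation, given by a rectangular Schur function.

## §1. Introduction

The Kadomtsev–Petviashvili (KP) hierarchy is the system $\partial L/\partial t_j=[(L^j)_+,L]$, $j\ge1$, for an operator $L=\partial+u_1\partial^{-1}+\cdots$, where $\partial=\partial/\partial t_1$. Its solutions come from $\tau$-functions, the non-zero solutions of
$$
\operatorname{Res}_z\ \tau(t-[z^{-1}])\,\tau(t'+[z^{-1}])\,e^{\xi(t-t',z)}=0. \tag{1.1}
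$$
Here $[z]=(z,z^2/2,\dots)$, $\xi(t,z)=\sum t_jz^j$, and $\operatorname{Res}_z$ is the coefficient of $z^{-1}$. Up to a scalar, $\tau$ corresponds to a point $W$ of Sato's Grassmannian [S]. The Gelfand–Dickey reduction $(L^k)_-=0$ corresponds to $z^kW\subset W$. Its equations in terms of $\tau$ are also well understood: one inserts a factor $z^k$ in (1.1). The resulting Hirota equations were counted in [DJKM2], and Kac and Peterson [KP] proved that the ideal of the underlying loop group orbit is generated by quadrics.

Fix $k\ge1$ and $n\ge0$. The $n$-vector $k$-constrained KP hierarchy of Sidorenko and Strampp [SS] is the reduction
$$
(L^k)_-=\sum_{i=1}^n q_i\partial^{-1}r_i, \tag{1.2}
$$
$$
\frac{\partial q_i}{\partial t_j}=(L^j)_+q_i,\qquad \frac{\partial r_i}{\partial t_j}=-(L^j)_+^*r_i . \tag{1.3}
$$
Van de Leur [L, Theorem 4.4] proved, for polynomial $\tau$-functions, that it holds exactly when $z^kW'\subset W$ for some $W'\subset W$ of codimension $n$. Helminck and van de Leur [HL] extended this to the Segal–Wilson Grassmannian, and identified the hierarchy with Krichever's rational reductions [Kr].

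The bilinear form found by Zhang and Cheng [ZC], like its recent matrix version [FCW], contains auxiliary unknowns besides $\tau$. So does the description as a reduction of the $(n+1)$-component KP hierarchy [WL], [CDKVL]. For $n=1$, further bilinear identities were given by Loris and Willox [LW].

In this paper we determine all the equations that $\tau$ itself satisfies. We allow any formal power series $\tau$, and $\tau(0)$ may vanish. In §4 we show that a KP $\tau$-function is $n$-vector $k$-constrained if and only if
$$
\operatorname{Res}_{z_0}\cdots\operatorname{Res}_{z_n}\ \prod_{i<j}(z_i-z_j)^2\prod_{i=0}^n z_i^k e^{\xi(t-t',z_i)}\ \tau\Big(t-\sum_{i=0}^n[z_i^{-1}]\Big)\,\tau\Big(t'+\sum_{i=0}^n[z_i^{-1}]\Big)=0. \tag{1.4}
$$
We also prove, for every $n$, the converse of [L, Corollary 4.5], which writes $\partial\tau/\partial t_k$ as a sum of $n$ $\tau$-functions.

Our main result, Theorem 5.3, strengthens the criterion of [L], [HL] from a statement about points to one about ideals. *The coefficients of (1.1) and (1.4) generate a prime ideal, and it contains every polynomial relation that holds on the constrained $\tau$-functions.* We compute the Hilbert series in all degrees, and in particular count all Hirota equations of the hierarchy. The proof combines the known link with the $(n+1)$-component hierarchy and I. Frenkel's level-rank duality [F]. For $n=0$ these statements are essentially the classical ones recalled above.

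Finally, define $S_j$ by $e^{\xi(t,z)}=\sum S_j(t)z^j$, and put $\tilde D=(D_1,D_2/2,D_3/3,\dots)$, where the $D_j$ are Hirota derivatives. In §6 we prove that a polynomial or soliton KP $\tau$-function is constrained if and only if it satisfies the *single* equation
$$
\det\big(S_{k+1+i+j}(\tilde D)\big)_{0\le i,j\le n}\ \tau\cdot\tau=0. \tag{1.5}
$$
Up to sign, this determinant is the Schur function of the $(n+1)\times(n+k+1)$ rectangle. On the whole Grassmannian, (1.5) characterizes the constraint up to a change of the parameter $z$, which we describe exactly.

## §2. The semi-infinite wedge space and Sato's Grassmannian

The material of this section and the next is standard; see [S], [DJKM1], [KR], [D].

Let $H=\mathbb C((z^{-1}))$, with the pairing $(u,w)=\operatorname{Res}_z uw$. Call $\mathcal S\subset\mathbb Z$ *admissible* if it differs from $\mathbb Z_{\ge0}$ by a finite set. Its charge is $|\mathcal S\setminus\mathbb Z_{\ge0}|-|\mathbb Z_{\ge0}\setminus\mathcal S|$. Sato's Grassmannian $Gr$ consists of the subspaces $W\subset H$ for which the degrees of the non-zero elements form an admissible set. Let $Gr_0$ be the part of charge $0$.

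The wedge space $F=\bigoplus_m F^{(m)}$, graded by charge, has the basis $z^{s_0}\wedge z^{s_1}\wedge\cdots$, where $\{s_0<s_1<\cdots\}$ is admissible. Its vacuum is $|0\rangle=1\wedge z\wedge z^2\wedge\cdots$. Let $\psi^+(w)$ be wedging with $w$, and let $\psi^-(u)$ be contraction with $(u,\cdot)$. Operators of the same sign anticommute, and
$$
\psi^+(w)\psi^-(u)+\psi^-(u)\psi^+(w)=(u,w).
$$
We also grade $F$ by *energy*: $|0\rangle$ has energy $0$, and $\psi^\pm(z^a)$ lowers the energy by $a+\frac12$. For all $w\in H$, the operators $\psi^\pm(w)$ act on the product $\widehat F$ of the energy spaces.

Let $W\in Gr$ have degree set $\mathcal S=\{s_0<s_1<\cdots\}$. Choose $e_a=z^a+\text{lower terms}$, $a\in\mathbb Z$, such that $\{e_a\}_{a\in\mathcal S}$ is a basis of $W$. Define $e_a^*=z^{-a-1}+\text{lower terms}$ by $(e_a^*,e_b)=\delta_{ab}$. By triangularity, the admissible wedges in the $e_a$ form a topological basis of $\widehat F$. Put
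$$
\tau_W=e_{s_0}\wedge e_{s_1}\wedge\cdots\in\widehat F.
$$
One has $W^{\perp\perp}=W$ and
$$
\psi^+(w)\tau_W=0\iff w\in W,\qquad \psi^-(u)\tau_W=0\iff u\in W^\perp. \tag{2.1}
$$
When they are non-zero, these two vectors are multiples of $\tau_{W+\mathbb Cw}$ and $\tau_{W\cap u^\perp}$ respectively.

For $g\in H$ define
$$
\operatorname{rk}_W(g)=\dim\,(W+gW)/W .
$$
This is the rank of the matrix $G_{ba}=(e_b^*,ge_a)$ with $b\notin\mathcal S$, $a\in\mathcal S$. A subspace $W'\subset W$ of codimension $n$ with $gW'\subset W$ exists if and only if $\operatorname{rk}_W(g)\le n$.

On the completion of $F\otimes F$ we use the operator
$$
\Omega_g=\sum_{a\in\mathbb Z}\psi^+(gz^a)\otimes\psi^-(z^{-a-1})=\sum_{a,b\in\mathbb Z}(e_b^*,ge_a)\,\psi^+(e_b)\otimes\psi^-(e_a^*). \tag{2.2}
$$
Only finitely many terms contribute to a component of given energy. Indeed, for such terms $b$ is bounded below, $a$ is bounded above, and $b\le a+\deg g$. For an integer $j$ we write $\Omega_j$ instead of $\Omega_{z^j}$.

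## §3. The boson-fermion correspondence and the wave functions

Let $\mathcal O=\mathbb C[[t_1,t_2,\dots]]$, where $t_j$ has weight $j$, and let $\mathcal K$ be its field of fractions. The boson-fermion correspondence identifies each $\widehat F^{(m)}$ with $\mathcal O$, and $F^{(m)}$ with the polynomials. In charge $0$, energy becomes weight. The fields $\psi^\pm[z]=\sum_a\psi^\pm(z^a)z^{-a-1}$ act on $\widehat F^{(m)}$ by
$$
f(t)\longmapsto z^{\pm m}e^{\pm\xi(t,z)}f(t\mp[z^{-1}]). \tag{3.1}
$$
In particular
$$
[\partial/\partial t_k,\psi^+(w)]=\psi^+(z^kw). \tag{3.2}
$$
Since $\Omega_g=\operatorname{Res}_z g(z)\psi^+[z]\otimes\psi^-[z]$, formula (3.1) shows that $\Omega_g$ commutes with $\partial/\partial t_j+\partial/\partial t_j'$ and with multiplication by $t_j+t_j'$. It also shows that (1.1) and (1.4) are the equations
$$
\Omega_0(\tau\otimes\tau)=0,\qquad \Omega_k^{\,n+1}(\tau\otimes\tau)=0 \tag{3.3}
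$$
for $\tau\in\widehat F^{(0)}$. By Sato's theorem, the $\tau$-functions in $\mathcal O$ are exactly the non-zero multiples of the $\tau_W$, $W\in Gr_0$.

Fix $\tau=\tau_W$, and put $\Psi=\psi^+[z]\tau/\tau$ and $\Psi^*=\psi^-[z]\tau/\tau$. There is an operator $P=1+O(\partial^{-1})$ with coefficients in $\mathcal O[1/\tau]$ such that $L=P\partial P^{-1}$ and
$$
\Psi=Pe^{\xi},\quad \Psi^*=(P^*)^{-1}e^{-\xi},\quad \frac{\partial\Psi}{\partial t_j}=(L^j)_+\Psi,\quad \frac{\partial\Psi^*}{\partial t_j}=-(L^j)^*_+\Psi^*. \tag{3.4}
$$
We also need the Wronskian formula (see [AM])
$$
\det\big(\partial^{i-1}\Psi(t,z_j)\big)_{i,j=1}^m=\prod_{i<j}(z_j-z_i)\ \frac{\tau(t-\sum_i[z_i^{-1}])}{\tau(t)}\ e^{\sum_i\xi(t,z_i)}. \tag{3.5}
$$
For $m=2$ this is the differential Fay identity, and the general case follows by iteration. The same formula holds for $(-\partial)^{i-1}\Psi^*$, with the signs of the shifts and of $\xi$ reversed. All these identities are differential-algebraic consequences of (1.1), so they do not require $\tau(0)\ne0$.

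For $g\in H$ put $g(L)=Pg(\partial)P^{-1}$, and let $\operatorname{res}$ denote the coefficient of $\partial^{-1}$. The rule $\operatorname{Res}_z(Ae^{\xi})(Be^{-\xi})=\operatorname{res}AB^*$ gives
$$
h_{ij}(g):=\operatorname{res}\big(\partial^i g(L)\partial^j\big)=\operatorname{Res}_z\ g(z)\,\partial^i\Psi\cdot(-\partial)^j\Psi^*,\qquad i,j\ge0. \tag{3.6}
$$
Notice that $g(L)_-=\sum_j h_{0j}(g)\partial^{-j-1}$.

## §4. A bilinear identity for $\tau$ alone

In this section $W\in Gr_0$ and $\tau=\tau_W$.

**Proposition 4.1.** *One has $\Omega_g^{\,m}(\tau\otimes\tau)=0$ if and only if $\operatorname{rk}_W(g)<m$. The tensor $\Omega_g(\tau\otimes\tau)$ has rank $\operatorname{rk}_W(g)$.*

*Proof.* The operators $\psi^+(e_b)\otimes\psi^-(e_a^*)$ commute with one another, and those with $b\in\mathcal S$ or $a\notin\mathcal S$ kill $\tau\otimes\tau$. Hence
$$
\Omega_g^{\,m}(\tau\otimes\tau)=m!\sum_{I,J}\det(G_{IJ})\ \prod_{b\in I}\psi^+(e_b)\,\tau\ \otimes\ \prod_{a\in J}\psi^-(e_a^*)\,\tau .
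$$
Here $I\subset\mathbb Z\setminus\mathcal S$ and $J\subset\mathcal S$ have $m$ elements, taken in increasing order. Up to sign, the vectors in either tensor factor are distinct members of a topological basis. Both assertions follow. $\square$

Suppose that $\operatorname{rk}_W(g)\le n$, and write $G_{ba}=\sum_{i=1}^n x_{bi}y_{ia}$. The series $w_i=\sum_{b\notin\mathcal S}x_{bi}e_b$ and $u_i=\sum_{a\in\mathcal S}y_{ia}e_a^*$ converge in $H$, and
$$
gw\equiv\sum_{i=1}^n(u_i,w)w_i \pmod W\quad(w\in W),\qquad \Omega_g(\tau\otimes\tau)=\sum_{i=1}^n\psi^+(w_i)\tau\otimes\psi^-(u_i)\tau. \tag{4.1}
$$

**Proposition 4.2.** *The following are equivalent:*

1. $\operatorname{rk}_W(g)\le n$;
2. $g(L)_-=\sum_{i=1}^nq_i\partial^{-1}r_i$ *for some* $q_i,r_i\in\mathcal K$;
3. *the matrix $(h_{ij}(g))_{i,j\ge0}$ has rank at most $n$ over $\mathcal K$.*

*In (2) the functions can be chosen to satisfy (1.3).*

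*Proof.* We use the identity
$$
\operatorname{res}(\partial^aq\,\partial^{-1}r\,\partial^b)=(-1)^bq^{(a)}r^{(b)}. \tag{4.2}
$$
It shows at once that (2) implies (3).

Assume (1), and put $q_i=\operatorname{Res}_zw_i\Psi$ and $r_i=\operatorname{Res}_zu_i\Psi^*$. These satisfy (1.3) by (3.4). The second formula in (4.1) reads
$$
\operatorname{Res}_z\,g(z)\Psi(t,z)\Psi^*(t',z)=\sum_iq_i(t)r_i(t').
$$
So $h_{0b}(g)=\sum_i(-1)^bq_ir_i^{(b)}$, and (4.2) gives (2).

Assume (3), and let $K(t,t')=\Omega_g(\tau\otimes\tau)$. By (3.4), every partial derivative of $\tau\Psi$ is a finite $\mathcal O[1/\tau]$-linear combination of the $\partial^i\Psi$. The analogous statement holds for $\tau\Psi^*$. By (3.6), the matrix
$$
\big(\partial_t^\alpha\partial_{t'}^\beta K\big|_{t'=t}\big)_{\alpha,\beta},
$$
indexed by all multi-indices, has rank at most $n$. Its entries lie in $\mathcal O$, so its minors of size $n+1$ also vanish at $t=0$. Thus the tensor $K$ has rank at most $n$, and Proposition 4.1 gives (1). $\square$

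**Proposition 4.3.** *One has $\operatorname{rk}_W(z^k)\le n$ if and only if*
$$
\frac{\partial\tau}{\partial t_k}=c\tau+\tau_1+\dots+\tau_n, \tag{4.3}
$$
*where $c\in\mathbb C$ and each $\tau_i$ is zero or a KP $\tau$-function.*

*Proof.* By (2.1) and (3.2),
$$
\psi^+(w)\frac{\partial\tau}{\partial t_k}=-\psi^+(z^kw)\tau\qquad(w\in W). \tag{4.4}
$$
If the rank is at most $n$, use (4.1) with $g=z^k$ and put $\tau_i=\psi^+(w_i)\psi^-(u_i)\tau$. Each $\tau_i$ is zero or a $\tau$-function. By (4.1) and (4.4), the vector $\partial\tau/\partial t_k-\sum\tau_i$ is killed by all $\psi^+(w)$, $w\in W$. Since it has charge $0$, it is a multiple of $\tau$.

Conversely, assume (4.3). Discard the zero terms, and let $W_i\in Gr_0$ correspond to $\tau_i$. Choose a largest set $J$ of indices for which there are $u_j\in W_j^\perp$, $j\in J$, that are linearly independent as functionals on $W$. Their common kernel $W'\subset W$ has codimension $|J|\le n$. For $i\notin J$, maximality shows that $W_i^\perp$ vanishes on $W'$, so $W'\subset W_i$.

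Let $\Theta=\prod_{j\in J}\psi^-(u_j)$ and $w\in W'$. Then $\Theta\psi^+(w)=\pm\psi^+(w)\Theta$. The factor $\psi^+(w)$ kills $\tau$ and the $\tau_i$ with $i\notin J$, while $\Theta$ kills the other $\tau_i$. So (4.3) and (4.4) give $\Theta\psi^+(z^kw)\tau=0$.

If $z^kw$ were not in $W$, then $\psi^+(z^kw)\tau$ would be a non-zero multiple of the wedge of $W+\mathbb Cz^kw$. The $u_j$ are independent on this space, so $\Theta$ could not kill its wedge. Hence $z^kW'\subset W$. $\square$

The three propositions give the following characterization.

**Theorem 4.4.** *Let $\tau\in\mathbb C[[t]]$ be any KP $\tau$-function, with Lax operator $L$ and point $W\in Gr_0$. The following are equivalent:*

- (a) *$L$ satisfies (1.2) and (1.3) for some $q_i,r_i\in\mathcal K$;*
- (b) *$L$ satisfies (1.2) for some $q_i,r_i\in\mathcal K$;*
- (c) *$z^kW'\subset W$ for some $W'\subset W$ of codimension $n$;*
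- (d) *$\tau$ satisfies (1.4);*
- (e) *$\partial\tau/\partial t_k$ has a decomposition (4.3).*

We call such a $\tau$ *constrained*. The equivalence of (a) and (c) is the formal counterpart of the theorems in [L] and [HL]. For polynomial $\tau$, the implication (a)$\Rightarrow$(e) is [L, Corollary 4.5], and a converse for $n=1$ is stated after it. Compare also the stratification of tangent vectors to finite Grassmannians by rank in [GS].

## §5. The ideal of the constrained $\tau$-functions

Let $\mathcal R$ be the polynomial ring in the Taylor coefficients of $\tau$, or equivalently in the Plücker coordinates. It is graded by degree and by weight, with finite-dimensional bihomogeneous pieces. Its part $\mathcal R_d$ of degree $d$ is the graded dual of the space of symmetric tensors in $(F^{(0)})^{\otimes d}$. Let $\mathcal I\subset\mathcal R$ be the bihomogeneous ideal generated by the coefficients of (1.1) and (1.4).

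Put $N=k+n$ and
$$
\mathbf H=\mathbb C[z,z^{-1}]\oplus\mathbb C[\lambda,\lambda^{-1}]^n.
$$
Let $\lambda$ act on the first summand as $z^k$. The basis $1,\dots,z^{k-1}$ of that summand then identifies $\mathbf H$ with $\mathbb C[\lambda,\lambda^{-1}]^N$. The wedge space of $\mathbf H$, with vacuum $|\mathbf 0\rangle$ corresponding to $\mathbb C[\lambda]^N$, is $\mathbf F=F\otimes F'$. Here $F'$ is the wedge space of the second summand. Reordering factors with the usual sign rule, we identify the wedge space of $\mathbf H\otimes\mathbb C^d$ with
$$
\mathbf F^{\otimes d}=F^{\otimes d}\otimes F'^{\,\otimes d}.
$$

This space carries commuting actions of $\widehat{gl}_N$ and $\widehat{sl}_d$. The first is the diagonal action on the $d$ copies of $\mathbf F$. The second is the sum of an action of level $k$ on $F^{\otimes d}$ and one of level $n$ on $F'^{\,\otimes d}$. All these actions are unitary. We write $x(j)=x\otimes\lambda^j$ and denote matrix units by $E_{ab}$. By (2.2), the element $E_{12}(j)\in\widehat{sl}_d$ acts on $F^{\otimes d}$ as
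$$
E_{12}(j)=\pm\,\Omega_{jk}\otimes1, \tag{5.1}
$$
with a sign that depends only on the charges.

The vacuum of $F'^{\,\otimes d}$ generates the irreducible $\widehat{sl}_d$-module $V_n$ of highest weight $n\Lambda_0$, and $V_n$ is an orthogonal direct summand. Let $V_n^*$ be its graded dual, whose elements we extend by zero to the complement. Let $\varepsilon\in V_n^*$ be the coefficient of the vacuum. We use two known results.

**(A)** *As an $sl_d[\lambda]$-module, $V_n^*$ is generated by $\varepsilon$, with defining relations*
$$
sl_d\,\varepsilon=0,\qquad E_{12}(1)^{n+1}\varepsilon=0 .
$$
This is the presentation of integrable highest weight modules [K, Corollary 10.4], transported by the Chevalley involution. The choice of root vector does not matter, since $\varepsilon$ is $SL_d$-invariant.

**(B)** *Let $Z_d$ be the space of vectors of total charge $0$ in $\mathbf F^{\otimes d}$ that are killed by $sl_d[\lambda]$. Then $Z_d=U(\widehat{gl}_N)\,|\mathbf 0\rangle^{\otimes d}$.*

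This is the vacuum case of level-rank duality [F]; see also [OS]. In the form used there, the charge $0$ space is the tensor product of the basic $\widehat{sl}_{Nd}$-module and the Fock space of the scalar currents. The $sl_d[\lambda]$-invariants in the basic module form the vacuum $\widehat{sl}_N$-module of level $d$. For $d=1$, (B) is the irreducibility of $\mathbf F^{(0)}$.

Let $F_0^{\otimes d}$ be the part of total charge $0$ in $F^{\otimes d}$. Put $M_1=F^{(0)}$ and, for $d\ge2$,
$$
M_d=\{v\in F_0^{\otimes d}\ :\ sl_d\,v=0,\ \ E_{12}(1)^{n+1}v=0\}.
$$
Let $\pi_d=1\otimes\varepsilon:\mathbf F^{\otimes d}\to F^{\otimes d}$. For $T\in\mathbf F^{(0)}$ one has $\pi_d(T^{\otimes d})=(\pi_1T)^{\otimes d}$. No signs occur, because the surviving factors are even. The key observation is that, by (5.1), the equations (3.3) have the form of the relations in (A).

**Proposition 5.1.** *One has $\pi_d(Z_d)=M_d$. Moreover, $\pi_d$ maps the $sl_d[\lambda]$-invariants of $F_0^{\otimes d}\otimes V_n$ bijectively onto $M_d$.*

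*Proof.* The case $d=1$ is trivial, so let $d\ge2$. For $\mathbf v\in Z_d$, the map
$$
V_n^*\to F_0^{\otimes d},\qquad \eta\mapsto(1\otimes\eta)\mathbf v,
$$
is $sl_d[\lambda]$-linear. Hence the image $\pi_d\mathbf v$ of $\varepsilon$ lies in $M_d$.

Conversely, let $v\in M_d$. By (A) there is a unique $sl_d[\lambda]$-linear map $V_n^*\to F_0^{\otimes d}$ with $\varepsilon\mapsto v$. Since $x(j)$ lowers the energy of $F^{\otimes d}$ by $jk$, this map vanishes in large degrees. It is therefore given by a unique invariant element $\mathbf v\in F_0^{\otimes d}\otimes V_n$. This element lies in $Z_d$, and $\pi_d\mathbf v=v$. $\square$

The elements $E_{ab}(j)\in\widehat{gl}_N$ with $a\neq b$ act locally nilpotently on $\mathbf F^{(0)}$. Let $\Gamma$ be the group generated by the operators $\exp(sE_{ab}(j))$, $s\in\mathbb C$. For $n\ge1$ put
$$
X=\{c\,\pi_1T\ :\ c\in\mathbb C,\ T\in\Gamma|\mathbf 0\rangle\}\subset\mathbb C[t].
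$$
For $n=0$, let $X$ consist of these elements multiplied by arbitrary factors $\exp(\sum_jc_jt_{jk})$, with finitely many non-zero $c_j$.

**Proposition 5.2.** *The ideal $\mathcal I(X)$ of all elements of $\mathcal R$ that vanish on $X$ equals $\mathcal I$.*

*Proof.* The group $\Gamma$ commutes with $\widehat{sl}_2$, so $T\otimes T\in Z_2$ for $T\in\Gamma|\mathbf 0\rangle$. By Proposition 5.1 and (5.1), $\pi_1T$ satisfies (3.3). By §3, exponentials of linear functions preserve (3.3). Hence $\mathcal I\subset\mathcal I(X)$.

Since $X$ is a cone, it remains to treat a form $f\in\mathcal I(X)$ of degree $d\ge1$. We first show that $f$ annihilates $M_d$.

The span of the tensors $T^{\otimes d}$, $T\in\Gamma|\mathbf 0\rangle$, is stable under $\Gamma$. It is thus stable under the $E_{ab}(j)$ with $a\ne b$, and so under $\widehat{sl}_N$. Let $\mathfrak a\subset\widehat{gl}_N$ be spanned by the $E_{NN}(-j)$, $j>0$, if $n\ge1$, and by the scalar matrices $\lambda^{-j}$, $j>0$, if $n=0$. In both cases
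$$
\lambda^{-1}gl_N[\lambda^{-1}]=\mathfrak a\oplus\lambda^{-1}sl_N[\lambda^{-1}].
$$
So (B) and the Poincaré–Birkhoff–Witt theorem give
$$
Z_d=U(\mathfrak a)\operatorname{span}\{T^{\otimes d}:T\in\Gamma|\mathbf 0\rangle\}.
$$

If $n\ge1$, then $\mathfrak a$ acts on $F'^{\,\otimes d}$ only and raises its energy. Therefore $\pi_d\mathfrak a=0$, and $M_d=\pi_d(Z_d)$ is spanned by the $\tau^{\otimes d}$ with $\tau\in X$.

If $n=0$, then $\pi_d$ is the identity, and $\mathfrak a$ acts on $F$ by multiplication with linear combinations of the $t_{jk}$. So $M_d$ is spanned by the Taylor coefficients, with respect to the $c_j$, of the tensors $(e^{\sum c_jt_{jk}}T)^{\otimes d}$.

In both cases $M_d$ consists of symmetric tensors and is annihilated by $f$. For $d=1$ this means $f=0$.

For $d\ge2$, the annihilator $\mathcal I_d^\perp$ consists of the symmetric $v\in(F^{(0)})^{\otimes d}$ with
$$
(\Omega_0\otimes1)v=0,\qquad(\Omega_k^{\,n+1}\otimes1)v=0.
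$$
By (5.1) and symmetry, the first condition gives $E_{ab}(0)v=0$ for all root vectors $E_{ab}$ of $sl_d$. Hence $sl_d\,v=0$, and $\mathcal I_d^\perp\subset M_d$. So $f$ annihilates $\mathcal I_d^\perp$. Since $\mathcal I_d$ is graded with finite-dimensional pieces, $f\in\mathcal I_d$. $\square$

Applying this argument to $f\in\mathcal I_d$ also shows that
$$
\mathcal I_d^\perp=M_d. \tag{5.2}
$$
We can now prove the main theorem.

**Theorem 5.3.** *Let $k\ge1$ and $n\ge0$. The ideal $\mathcal I$ generated by the coefficients of (1.1) and (1.4) is prime. It is the ideal of all polynomials that vanish on the $\tau$-functions of the $n$-vector $k$-constrained KP hierarchy. For $n\ge1$ it is also the ideal of the polynomial $\tau$-functions of this hierarchy.*

*Proof.* By Theorem 4.4, $\mathcal I$ vanishes on all constrained $\tau$-functions, and the non-zero elements of $X$ are constrained. For $n\ge 1$ they are polynomials. So the last two assertions follow from Proposition 5.2.

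Any two points of $X$ lie in the image of one polynomial map $\mathbb C^m\to X$. To obtain it, concatenate the two words in the $\exp(sE_{ab}(j))$ and let all parameters vary. Suppose that $f_1,f_2\notin\mathcal I(X)$, and choose points of $X$ at which they are non-zero. Their pull-backs under such a map are non-zero polynomials, so $f_1f_2\notin\mathcal I(X)$. $\square$

The last assertion fails for $n=0$, because polynomial Gelfand–Dickey $\tau$-functions satisfy the linear equation $\partial\tau/\partial t_k=0$.

**Corollary 5.4.** *Let $\varphi(q)=\prod_{j\ge1}(1-q^j)$. For $d\ge1$, the Hilbert series of $\mathcal R_d/\mathcal I_d$ with respect to weight is*
$$
\chi_d(q)=\frac1{\varphi(q)^d}\sum_{\beta}q^{\frac12(n+d)(n+d+k)\sum_a\beta_a^2-k\sum_aa\beta_a}\prod_{1\le a<b\le d}\Big(1-q^{(n+d)(\beta_a-\beta_b)+b-a}\Big),
$$
*where $\beta$ runs over $Q=\{\beta\in\mathbb Z^d:\sum\beta_a=0\}$.*

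*Proof.* The case $d=1$ is clear, so let $d\ge2$. Grade $U=F_0^{\otimes d}\otimes V_n$ by the energy of the first factor plus $k$ times the degree of the second. By (5.2) and Proposition 5.1, $\chi_d$ is the graded dimension of the $sl_d[\lambda]$-invariants in $U$. Now $U$ is a direct sum of irreducible integrable highest weight modules of level $N$. So $\chi_d$ is the graded multiplicity of the vacuum module in $U$.

Let $\mathcal D$ be the affine Weyl denominator, with $e^{-\delta}=q^k$, and let $\rho$ be the Weyl vector of $sl_d$. Consider an irreducible integrable module of level $\ell$ whose highest weight has finite part $\mu$. By the Weyl–Kac formula, its character multiplied by $\mathcal D$ is
$$
\sum_{w\in\mathfrak S_d,\ \beta\in Q}\operatorname{sgn}(w)\,e^{w(\mu+\rho+(\ell+d)\beta)-\rho}\,q^{k\left(\frac12(\ell+d)|\beta|^2+(\mu+\rho,\beta)\right)}.
$$
Both $\mu+\rho$ and $\rho$ lie in the open fundamental alcove of level $\ell+d$. Hence the coefficient of $e^0$ is $1$ if $\mu=0$, and $0$ otherwise. It follows that $\chi_d$ is the coefficient of $e^0$ in $\mathcal D\operatorname{ch}U$.

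The character of $F_0^{\otimes d}$ is $\varphi(q)^{-d}\sum_{\gamma\in Q}e^\gamma q^{|\gamma|^2/2}$. Applying the Weyl–Kac formula to $V_n$, we get
$$
\chi_d=\varphi(q)^{-d}\sum_{\beta\in Q}q^{k\left(\frac12(n+d)|\beta|^2+(\rho,\beta)\right)}\sum_w\operatorname{sgn}(w)\,q^{|w\nu-\rho|^2/2},\qquad \nu=\rho+(n+d)\beta.
$$
By Weyl's denominator formula, the inner sum is $q^{|\nu-\rho|^2/2}\prod_{a<b}(1-q^{\nu_a-\nu_b})$. Finally, $(\rho,\beta)=-\sum_aa\beta_a$. $\square$

**Corollary 5.5.** *Let $a_m$ be the dimension of the space of polynomials $B$ of weight $m$ such that $B(D)\tau\cdot\tau=0$ for all constrained $\tau$, odd polynomials included. Then*
$$
\sum_ma_mq^m=\frac1{\varphi(q)}\Big(1-\sum_{j\in\mathbb Z}q^{(n+2)(n+k+2)j^2+kj}\big(1-q^{2(n+2)j+1}\big)\Big). \tag{5.3}
$$

*Proof.* Write $t=x+y$ and $t'=x-y$. By §3, $M_2\subset\mathbb C[x,y]$ is stable under all $x_j$ and $\partial/\partial x_j$. So $M_2=\mathbb C[x]\otimes M'$, where $M'\subset\mathbb C[y]$ has graded dimension $\varphi\chi_2$. By Theorem 5.3 and (5.2), $B$ gives an equation exactly when $B(\partial_y)|_{y=0}$ annihilates $M'$. Thus $\sum a_mq^m=1/\varphi-\varphi\chi_2$. $\square$

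For $k=1$, the series $\varphi\chi_2$ is the vacuum character of the Virasoro algebra at central charge $1-6/((n+2)(n+3))$. This agrees with the coset construction of [GKO].

## §6. Polynomial solutions and a single Hirota equation

Again let $\tau=\tau_W$ with $W\in Gr_0$. Put $\Delta_m(g)=\det(h_{ij}(g))_{0\le i,j<m}$ and $\Delta_0(g)=1$. These are analogues of Hankel determinants, and the linear algebra below follows the classical theory of Kronecker and Frobenius. The additional ingredient is Proposition 6.2.

**Proposition 6.1.** *The left-hand side of (1.5) equals $\tau^2\Delta_{n+1}(z^k)$.*

*Proof.* Let $m=n+1$. Andréief's identity states that
$$
m!\det(\operatorname{Res}f_ig_j)=\operatorname{Res}_{z_1}\cdots\operatorname{Res}_{z_m}\det(f_i(z_l))\det(g_j(z_l)).
$$
Together with (3.5) and (3.6) it gives
$$
m!\,\tau^2\Delta_m(z^k)=\operatorname{Res}_{z_1}\cdots\operatorname{Res}_{z_m}\prod_{i<j}(z_i-z_j)^2\prod_iz_i^k\ \tau\Big(t+\sum_i[z_i^{-1}]\Big)\tau\Big(t-\sum_i[z_i^{-1}]\Big).
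$$
The product of the last two factors is $\prod_i\big(\sum_aS_a(\tilde D)z_i^{-a}\big)\tau\cdot\tau$. Now apply Andréief's identity to the two Vandermonde determinants. $\square$

**Proposition 6.2.** *Suppose that $\Delta_\ell(g)\ne0$. Let $A\in\mathcal K[\partial]$ be monic of order $\ell$, and suppose that*
$$
R:=(A\,g(L))_-=c\,\partial^{-p}+\text{lower terms},\qquad p\ge\ell+2 .
$$
*Then $c\in\mathbb C$.*

*Proof.* Let a hat denote the shift $t\mapsto t-[\zeta^{-1}]$. By Taylor expansion this is a homomorphism $\mathcal K\to\mathcal K((\zeta^{-1}))$ that commutes with $\partial$. Put $T=\partial-\partial\Psi(t,\zeta)/\Psi(t,\zeta)$. Formula (3.5) for $m=2$ says that $TP=\hat P\,(\partial-\zeta)$. Hence $M=g(L)$ satisfies $TM=\hat MT$.

Divide by $A$ on the right:
$$
\hat AT=(\partial+b)A+C,\qquad\operatorname{ord}C<\ell .
$$
Multiply this by $M$ on the right and take negative parts. Since $p\ge2$, we obtain
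$$
\hat RT=(\partial+b)R+(CM)_-. \tag{6.1}
$$
So $(CM)_-$ has order at most $1-p\le-\ell-1$. This means that $\operatorname{res}(CM\partial^j)=0$ for $0\le j<\ell$. Because $\Delta_\ell(g)\neq0$, it follows that $C=0$.

The coefficient of $\partial^{1-p}$ in (6.1) now gives $\hat c=c$. Expanding in $\zeta^{-1}$, we find inductively that $\partial c/\partial t_j=0$ for all $j$. Write $c=f_1/f_2$ with $f_1,f_2\in\mathcal O$. Then $\partial_t^\alpha f_1=c\,\partial_t^\alpha f_2$ for all $\alpha$, and some $\partial_t^\alpha f_2$ is a unit. So $c\in\mathcal O$, and hence $c\in\mathbb C$. $\square$

**Theorem 6.3.** *A KP $\tau$-function $\tau_W$ satisfies (1.5) if and only if there are an integer $0\le\ell\le n$ and a series $f\in H$ such that*
$$
f=z^k+O(z^{-n-\ell-2}),\qquad\operatorname{rk}_W(f)\le\ell. \tag{6.2}
$$

*Proof.* Assume (6.2). By Proposition 4.2, the rows $0,\dots,\ell$ of $(h_{ij}(f))$ are dependent. So there is a differential operator $A\neq0$ of order at most $\ell$ with $(Af(L))_-=0$. Then $(AL^k)_-$ has order at most $-n-2$, that is, $\operatorname{res}(AL^k\partial^j)=0$ for $0\le j\le n$. Hence $\Delta_{n+1}(z^k)=0$, which is (1.5).

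Conversely, let $\Delta_{n+1}(z^k)=0$, and take the largest $\ell\le n$ with $\Delta_\ell(z^k)\ne0$. Solving a linear system, we find a monic $A$ of order $\ell$ with $\operatorname{res}(AL^k\partial^j)=0$ for $j<\ell$. Thus $R=(AL^k)_-$ has order at most $-\ell-1$.

We claim that $R$ has order at most $-n-2$. Suppose that $R=c\,\partial^{-p}+\cdots$ with $c\ne0$, so that $p\ge\ell+1$. Compute $\Delta_p(z^k)$ after replacing the operators $\partial^i$ that label its rows by
$$
1,\ \partial,\ \dots,\ \partial^{\ell-1},\ A,\ \partial A,\ \dots,\ \partial^{p-\ell-1}A .
$$
This is a unitriangular change of rows. The entry $\operatorname{res}(\partial^iAL^k\partial^j)=\operatorname{res}(\partial^iR\,\partial^j)$ is $0$ for $i+j<p-1$, and it is $c$ for $i+j=p-1$. Therefore
$$
\Delta_p(z^k)=\pm c^{\,p-\ell}\Delta_\ell(z^k)\ne0.
$$
The determinants of sizes $\ell+1,\dots,n+1$ vanish, so $p\ge n+2$, as claimed.

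If $R\ne0$, Proposition 6.2 shows that $c$ is constant. Replace $z^k$ by $g=z^k-cz^{-p-\ell}$. This does not change $\Delta_\ell$, and $(Ag(L))_-$ has order less than $-p$. We can thus repeat the step with the same $A$. The process converges in $H$ to a series $f=z^k+O(z^{-n-\ell-2})$ with $(Af(L))_-=0$. If $R=0$, take $f=z^k$.

Right division of $\partial^i$ by $A$ shows that every row of $(h_{ij}(f))$ is a combination of the first $\ell$ rows. By Proposition 4.2, $\operatorname{rk}_W(f)\le\ell$. $\square$

**Theorem 6.4.** *Let $W\in Gr_0$, and suppose that $bW\subset\mathbb C[z]$ for some non-zero $b\in H$. This holds for all polynomial and all soliton $\tau$-functions. Then $\tau_W$ belongs to the $n$-vector $k$-constrained KP hierarchy if and only if it satisfies the single equation (1.5).*

*Proof.* Necessity follows from Propositions 4.2 and 6.1. For sufficiency, take $f$ and $\ell$ as in (6.2). By Theorem 4.4 it is enough to show that $f=z^k$.

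The space $Y=bW$ has some finite codimension $c_0$ in $\mathbb C[z]$, and $\operatorname{rk}_Y(f)\le\ell$. Put $Y_0=Y$ and
$$
Y_j=\{w\in Y:\ fw,\dots,f^jw\in Y\}.
$$
Then $Y_{j+1}$ is the kernel of the map $Y_j\to(Y+fY)/Y$, $w\mapsto f^{j+1}w$. So $Y_j$ has codimension at most $j\ell+c_0$ in $\mathbb C[z]$. In particular $Y_1\ne0$, whence $f=u/v$ for coprime polynomials $u,v$.

Now $Y_j\subset v^j\mathbb C[z]$, so $j\deg v\le j\ell+c_0$ for all $j$. Thus $\deg v\le\ell$. By (6.2), the polynomial $v(f-z^k)$ is $O(z^{-n-2})$, and so it is zero. $\square$

The hypothesis on $W$ cannot be dropped. Take $f=z^k+z^{-n-2}$ and $W=\mathbb C[f^{1/k}]\in Gr_0$. Then $fW\subset W$, so $(L^k)_-=-L^{-n-2}$. This gives $\Delta_{n+1}(z^k)=0$ and $\Delta_{n+2}(z^k)=\pm1$. Hence $\tau_W$ satisfies (1.5) but is not constrained.

Finally, (1.5) is the lowest equation that distinguishes the constrained hierarchy from KP. The Hirota equations of KP have the generating series $q/\varphi(q)$ (see [S], [DJKM2]). By (5.3),
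$$
\sum_ma_mq^m-\frac q{\varphi(q)}=q^{(n+1)(n+k+1)}+\text{higher terms}.
$$
So there is no new equation below weight $(n+1)(n+k+1)$, and exactly one in that weight, up to a scalar and the equations of KP. Equation (1.5) has this weight. It is not an equation of KP, as the preceding example shows when $f$ is replaced by $z^k+z^{-n-1}$.
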